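\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Zz}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[SRB measures of polygonal billiards]{A short proof that hyperbolic polygonal billiards have finitely many ergodic SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider billiards with a contracting reflection law in polygons with no parallel sides facing each other. Del Magno, Lopes Dias, Duarte and Gaiv\~ao proved that they have finitely many ergodic SRB measures, which are Bernoulli and exponentially mixing up to a period and whose basins have full Lebesgue measure. We give a short proof that needs neither Pesin theory nor stable manifolds. We also show that periodic points are dense in the union of the supports of these measures, but not always in the maximal invariant set.
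\end{abstract}

\maketitle

\section{Introduction}

The long-term behaviour of a billiard depends as much on the rule for reflections as on the shape of the table. In a polygon, the specular rule gives a conservative map with vanishing Lyapunov exponents. A rule that pulls the outgoing direction towards the normal widens parallel beams at each bounce, and the map becomes dissipative and typically chaotic.

Markarian, Pujals and Sambarino~\cite{MPS} showed that such \emph{contracting} laws produce a dominated splitting. Del Magno, Lopes Dias, Duarte, Gaiv\~ao and Pinheiro~\cite{DLDGP} proved uniform hyperbolicity in the absence of parallel sides facing each other, and constructed Sinai--Ruelle--Bowen (SRB) measures for generic tables and strong contractions. The general case was settled by the first four of these authors in~\cite{DLDG}. The purpose of this paper is to give a simpler proof of their theorem, which we state as follows.

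\begin{theorem}\label{th:main}
Let $\Phi$ be the billiard map of a polygon without parallel sides facing each other, with any contracting reflection law. Then $\Phi$ is uniformly hyperbolic, and the following hold.
\begin{enumerate}
\item $\Phi$ has finitely many ergodic SRB measures $\mu_1,\dots,\mu_q$, with $q\ge1$, and every SRB measure is a convex combination of them.
\item Each $\mu_a$ splits into finitely many Bernoulli components, and each component has exponential decay of correlations for H\"older observables.
\item The basins of $\mu_1,\dots,\mu_q$ cover Lebesgue almost every point, and almost every orbit converges to $\Lambda=\bigcup_a\supp\mu_a$.
\item The periodic points in the attractor $\Lambda$ are dense in $\Lambda$.
\end{enumerate}
\end{theorem}

Part (4) corrects the original statement. In~\cite[Theorem~1.1]{DLDG}, periodic points are said to be dense in the closure $\overline D$ of the set of all two-sided orbits. This is false, already for an obtuse triangle (Proposition~\ref{pr:example}). The assertion holds for the subset $\Lambda$ of $\overline D$, which by (3) is the smallest closed set attracting almost every orbit, that is, the attractor in Milnor's sense~\cite{Mi}. All other assertions are proved as stated in~\cite{DLDG}.

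The proof in~\cite{DLDG}, the only one we know of, bounds the branching of the singular curves by a study of sectors, with a separate treatment of tangential collisions, and deduces a growth lemma. It then appeals to the theories of Pesin~\cite{Pe}, Sataev~\cite{Sa} and Chernov and Zhang~\cite{CZ}. The basins require a further argument with stable holonomies, modelled on~\cite{BV}.

Our proof rests on two observations. The first is that a short beam of parallel trajectories, once both of its edges have met vertices, is not split by the next flight. This is a global form of the monotonicity used in~\cite[Section~3]{DLDG}, and it yields the growth lemma with no local analysis. The second is that the integral of any bounded function of the itinerary over a beam is H\"older continuous in the beam. The same computation gives a Lasota--Yorke inequality, and together they replace the stable lamination. We quote only two results beyond basic ergodic theory: the theorem of Ionescu Tulcea, Marinescu and Hennion on quasi-compact operators, and the theorem of Friedman and Ornstein on weak Bernoulli partitions.

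Several ingredients are borrowed. The expansion estimate is from~\cite{DLDGP}, and growth lemmas go back to Chernov~\cite{Ch}. Our norms are a stripped-down version of those of Demers and Liverani~\cite{DL} (see also~\cite{De}), applied to observables on unstable segments. The theorems of~\cite{DL}, and those of Baladi and Gou\"ezel~\cite{BG} for maps with a smooth unstable foliation, assume bounded derivatives, which fails here at tangential collisions. We obtain the Bernoulli property from a spectral gap as Hofbauer and Keller~\cite{HK} did for interval maps. We also use the averaging construction of Pesin and Sinai~\cite{PS}, Hopf's argument, and a closing argument in the manner of Katok~\cite{Ka}.

Section~\ref{sec:map} describes the billiard map and proves its hyperbolicity. The growth lemma is proved in Section~\ref{sec:growth} and the spectral gap in Section~\ref{sec:gap}. Sections~\ref{sec:srb} and~\ref{sec:basins} contain parts (1)--(3) of Theorem~\ref{th:main}, and Section~\ref{sec:periodic} deals with periodic points.

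\section{Billiard map}\label{sec:map}

Let $P$ be the open region bounded by a simple polygon with $d$ sides and perimeter one, oriented counterclockwise. A collision is a point $x=(s,\theta)$ of $M=S^1\times[-\pi/2,\pi/2]$. Here $s$ is arclength on $\partial P$, and $\theta$ is the angle from the inner normal to the outgoing velocity, positive towards increasing $s$. A \emph{flight} is a segment whose endpoints are interior points of sides and whose other points lie in $P$. The singular set $N^+$ consists of the collisions that do not start a flight. If $x\notin N^+$ starts a flight of length $t$ that ends at $s_1$ with angle of incidence $\bar\theta$, then $\Phi(x)=(s_1,f(\bar\theta))$.

\smallskip
\noindent{\bf Standing assumptions.} As in~\cite{DLDG}, the reflection law $f$ is a $C^2$ embedding of $[-\pi/2,\pi/2]$ into itself with $f(0)=0$ and $0<f'\le\lambda<1$. Since $P$ has no parallel sides facing each other, no flight is orthogonal to $\partial P$ at both ends. The letters $C$ and $c$ denote positive constants depending only on $P$ and $f$, unless stated otherwise.
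\smallskip

The map $\Phi$ is injective, and its image lies in the strip $K=\{|\theta|\le\lambda\pi/2\}$, where $\cos\theta\ge c$. We work in $K$, viewed as the disjoint union of the closed rectangles $K_i$ over the sides. Let $X\subset K$ be the set of points with an infinite forward orbit, and let $D=\bigcap_{n\ge0}\Phi^n(X)$.

The \emph{itinerary} of an orbit is the sequence of sides it visits. A word $w=i_0\dots i_n$ has length $|w|=n$. We write $A_w$ for the relatively open set of points of $K$ whose itinerary begins with $w$, and $B_w=\Phi^n(A_w)$.

\subsection{Flights}
Let $\pi-\omega_{ij}$, with $\omega_{ij}\in(-\pi,\pi]$, be the angle from the direction of side $i$ to that of side $j$. For a flight from side $i$ to side $j$ we have $\bar\theta=\omega_{ij}-\theta$. Extend $f$ continuously by constants outside $[-\pi/2,\pi/2]$, and put
\[
T_{ij}(\theta)=f(\omega_{ij}-\theta),\qquad g_{ij}(\theta)=\frac{|\cos(\omega_{ij}-\theta)|}{\cos\theta}.
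\]
On $|\theta|\le\lambda\pi/2$ both functions are Lipschitz, the first with constant $\lambda$. Let $G_{ij}(s_1,\theta)$ be the projection of the point $s_1$ of side $j$, along the direction $\theta$, onto the line of side $i$. This function is smooth for $|\theta|\le\lambda\pi/2$, and is affine in $s_1$ with slope $\pm g_{ij}(\theta)$. On $A_{ij}$, the map $\Phi(s,\theta)=(s_1,\theta_1)$ satisfies
\begin{equation}\label{eq:map}
\begin{gathered}
\theta_1=T_{ij}(\theta),\qquad s=G_{ij}(s_1,\theta),\\
D\Phi=-\begin{pmatrix}\cos\theta/\cos\bar\theta&t/\cos\bar\theta\\0&f'(\bar\theta)\end{pmatrix}.
\end{gathered}
\end{equation}

In particular, $\Phi$ maps each horizontal line in the interior of $M$, minus finitely many points, piecewise affinely and injectively into horizontal lines. Call a Borel set \emph{$h$-null} if it has zero length in every horizontal line. Preimages of $h$-null sets are $h$-null, and $K\setminus X$ is countable in every horizontal line.

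\begin{lemma}\label{le:quad}
Let $[p,p_1]$ and $[p',p_1']$ be flights from side $i$ to side $j$ whose coordinates satisfy $(s'-s)(s_1'-s_1)\le0$. Then every segment from $[p,p']$ to $[p_1,p_1']$ is a flight.
\end{lemma}

\begin{proof}
Each of the segments $[p,p']$ and $[p_1,p_1']$ lies strictly on the inner side of the line of the other. So they are faces of their convex hull $Q$, oriented as in $\partial P$. By the sign condition, the rest of $\partial Q$ consists of the two flights. Thus $\partial Q\subset\overline P$. The complement of $\overline P$ is connected and unbounded, so it misses $Q$. Hence the interior of $Q$ lies in $P$.
\end{proof}

Let $\delta(x)$ be the distance from the straight line determined by $x$ to the set of vertices. This function is Lipschitz on $M$ and vanishes on $N^+$. Put $N^-=\partial\,\Phi(M\setminus N^+)$. Then
\begin{equation}\label{eq:delta}
\dist(x,N^+)\ge c\,\delta(x),\qquad \dist(\Phi x,N^-)\ge c\,\delta(x).
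\end{equation}
For the second inequality, apply the first to the reversed flight, which lies on the same line. The bi-Lipschitz map $(s,\theta)\mapsto(s,f(-\theta))$ takes the reversed flight to $\Phi x$, and $M\setminus N^+$ onto $\Phi(M\setminus N^+)$.

\subsection{Hyperbolicity}
For an orbit $x_k=(s_k,\theta_k)$, $0\le k\le n$, in $K$ with itinerary $i_0\dots i_n$, let $g_n(x_0)=\prod_{k<n}g_{i_ki_{k+1}}(\theta_k)$. This is the inverse of the horizontal expansion of $\Phi^n$. Parts (2) and (3) below are what uniform hyperbolicity means in~\cite{DLDG}. Only part (1) is used later.

\begin{proposition}\label{pr:hyp}
The following hold on $K$.
\begin{enumerate}
\item There is $\gamma\in[\lambda,1)$ such that $g_n\le C\gamma^n$ for all $n$.
\item There are uniformly transverse cone fields, invariant and uniformly exponentially expanded under $D\Phi$ and $D\Phi^{-1}$ respectively.
\item $\|D^2\Phi(x)\|\le C\dist(x,N^+)^{-3}$ and $\|D^2\Phi^{-1}(\Phi x)\|\le C$.
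\end{enumerate}
\end{proposition}

\begin{proof}
(1) With $\theta_k=f(\bar\theta_k)$,
\[
g_n=\frac{\cos\theta_n}{\cos\theta_0}\prod_{k=1}^n\frac{\cos\bar\theta_k}{\cos\theta_k},\qquad
\frac{\cos\bar\theta_k}{\cos\theta_k}\le\frac{\cos\bar\theta_k}{\cos\lambda\bar\theta_k}\le1 .
\]
If the flight from $x_k$ to $x_{k+1}$, with $k\ge1$, has $\omega_{ij}\ne0$, then $|\bar\theta_k|+|\bar\theta_{k+1}|\ge|\omega_{ij}|\ge c$. One of the two corresponding factors is then at most a constant smaller than $1$. So it suffices to show that at most $d^2$ consecutive flights have $\omega_{ij}=0$.

During such a run all the sides visited are parallel. The velocity along them is nonzero and keeps its sign, because $f(\theta)$ has the sign of $\theta$. A longer run would contain a flight $[p,p_1]$ and a later flight $[p',p_1']$ from the same side to the same side. The projections of $p,p_1,p',p_1'$ on the first side come in this order. By Lemma~\ref{le:quad}, the perpendicular from $p_1$ to $[p,p']$ is a flight, which is excluded.

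(2) For a tangent vector $v$, put $\sigma=v_\theta/(v_s\cos\theta)$. By~\eqref{eq:map}, $D\Phi$ multiplies $v_s$ by $-(1+t\sigma)/g_1$, and replaces $\sigma$ by
\[
f'(\bar\theta)\,\frac{\cos\bar\theta}{\cos\theta_1}\,\frac{\sigma}{1+t\sigma}.
\]
Since $t\le1$, the cones $\{0\le\sigma\le(1-\lambda)/2\}$ and $\{|\sigma|<1-\lambda\}$ are forward invariant. The first is expanded by (1). The complement of the second is backward invariant. In it $|v_\theta|\ge c\|v\|$, and $D\Phi^{-n}$ multiplies $|v_\theta|$ by at least $\lambda^{-n}$.

(3) By~\eqref{eq:map}, $D^2\Phi^{-1}$ is bounded and $\|D^2\Phi\|\le C(\cos\bar\theta)^{-3}$. A change of $\theta$ by $\pi/2-|\bar\theta|$ makes the direction parallel to the target side, so $\dist(x,N^+)\le\pi/2-|\bar\theta|$.
\end{proof}

\begin{defn}
A \emph{formal orbit} with itinerary $i_0\dots i_n$ is a sequence $y_k=(s_k',\theta_k')\in K_{i_k}$ such that $\theta_{k+1}'=T_{i_ki_{k+1}}(\theta_k')$, and $s_k'$ is the point of the closed side $i_k$ nearest to $G_{i_ki_{k+1}}(s_{k+1}',\theta_k')$.
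\end{defn}

Every orbit is a formal orbit. For a given itinerary, each choice of $\theta_0'$ and $s_n'$ determines a unique formal orbit.

\begin{lemma}\label{le:shadow}
Let $x_0,\dots,x_n$ be an orbit in $K$, and let $y_0,\dots,y_n$ be a formal orbit with the same itinerary. Then
\[
|y_k-x_k|\le C\gamma^k|\theta_0'-\theta_0|+C\gamma^{n-k}|s_n'-s_n| .
\]
If $|y_k-x_k|<c\,\delta(x_k)$ for all $k<n$, then $(y_k)$ is an orbit with this itinerary.
\end{lemma}

\begin{proof}
We have $|\theta_k'-\theta_k|\le\lambda^k|\theta_0'-\theta_0|$ and
\[
|s_k'-s_k|\le g_1(x_k)\,|s_{k+1}'-s_{k+1}|+C|\theta_k'-\theta_k| .
\]
Iterating and using Proposition~\ref{pr:hyp}(1) gives the first claim. Under the last hypothesis, the segment $[x_k,y_k]$ avoids $N^+$ by~\eqref{eq:delta}, so $y_k\in A_{i_ki_{k+1}}$. Then $s_k'$ is not a vertex, so $s_k'=G_{i_ki_{k+1}}(s_{k+1}',\theta_k')$. As $G_{i_ki_{k+1}}(\cdot,\theta_k')$ is injective, $\Phi(y_k)=y_{k+1}$.
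\end{proof}

In particular,
\begin{equation}\label{eq:diam}
\diam\Phi^m(A_w)\le C\gamma^m\qquad\text{if }|w|=2m .
\end{equation}

\section{Growth of horizontal curves}\label{sec:growth}

A pair of points $(s,\theta),(s',\theta')$ of $K_i$ is \emph{rising} if $(s'-s)(\theta'-\theta)\ge0$, and \emph{falling} if $(s'-s)(\theta'-\theta)\le0$. Its \emph{box} is the closed coordinate rectangle having the two points as opposite corners.

\begin{lemma}\label{le:box}
Each $A_{ij}$ contains the box of every rising pair of its points. Each $B_w$ contains the box of every falling pair of its points.
\end{lemma}

\begin{proof}
On the box of a rising pair in $A_{ij}$, the coordinate $s_1$ at which the ray meets the line of side $j$ decreases with both $s$ and $\theta$. So the two flights satisfy the hypothesis of Lemma~\ref{le:quad}, and every ray from the box arrives between them. This proves the first claim.

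The second is clear for $|w|=0$. Assume it for a word $v$ ending in $i$. Take a falling pair in $B_{vj}$, and let $x,x'\in B_v\cap A_{ij}$ be its preimages. Since $T_{ij}$ is decreasing, we may label them so that $s_1\le s_1'$ and $\theta\le\theta'$. The box of the pair is then the set of points $(s_1'',T_{ij}(\theta''))$ with $(s_1'',\theta'')\in[s_1,s_1']\times[\theta,\theta']$. On this rectangle $G_{ij}$ decreases in both variables. Hence $s\ge s'$, the pair $x,x'$ is falling, and its box contains $x''=(G_{ij}(s_1'',\theta''),\theta'')$. So $x''\in B_v$, and $\Phi(x'')=(s_1'',T_{ij}(\theta''))$ by Lemma~\ref{le:quad}.
\end{proof}

A \emph{slice} of a set is its intersection with a horizontal line. As $f$ is injective, $\Phi^{|w|}$ maps each nonempty slice of $A_w$ affinely onto a whole slice of $B_w$. By Lemma~\ref{le:box}, these slices are open intervals. We say that a horizontal segment of $K_i$ \emph{splits} if it meets two different sets $A_{ij}$.

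\begin{lemma}\label{le:split}
For each word $w$, the slices of $B_w$ that split have lengths bounded below by a positive number.
\end{lemma}

\begin{proof}
Fix $j\ne j'$, and suppose that the slice at some height $\theta_0$ meets $A_{ij}$ and $A_{ij'}$. After exchanging $j$ and $j'$ if necessary, there are $a_1<a_2<b_1<b_2$ with
\[
[a_1,a_2]\times\{\theta_0\}\subset B_w\cap A_{ij},\qquad [b_1,b_2]\times\{\theta_0\}\subset B_w\cap A_{ij'} .
\]
Let $(s,\theta)\in B_w\cap A_{ij}$ with $\theta\ge\theta_0$. Then $s<b_1$, since otherwise the box of the rising pair $(a_1,\theta_0),(s,\theta)$ would contain $(b_1,\theta_0)\notin A_{ij}$. So $(s,\theta),(b_2,\theta_0)$ is a falling pair in $B_w$, and $B_w\supset[b_1,b_2]\times\{\theta\}$. Symmetrically, if $B_w\cap A_{ij'}$ has a point at height $\theta\le\theta_0$, then $B_w\supset[a_1,a_2]\times\{\theta\}$. Thus every slice meeting both $A_{ij}$ and $A_{ij'}$ has length at least $\min(a_2-a_1,b_2-b_1)$. There are finitely many pairs $j,j'$.
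\end{proof}

An \emph{$h$-curve} is a nonempty open horizontal segment $W$ in some $K_i$. We denote its length by $|W|$, and integration against length by $\int_W$. If $|w|=n$ and $W$ meets $A_w$, then $W_w=\Phi^n(W\cap A_w)$ is an $h$-curve, and $g_n$ takes a constant value $g_w$ on $W\cap A_w$. Otherwise we put $g_w=0$ and omit $w$ from sums. Thus
\begin{equation}\label{eq:change}
\int_{W\cap A_w}\varphi\circ\Phi^n=g_w\int_{W_w}\varphi,\qquad \sum_{|w|=n}g_w|W_w|=|W| .
\end{equation}
Put $Z_n(W)=\sum_{|w|=n}g_w$.

\begin{theorem}[Growth lemma]\label{th:growth}
There is $\beta\in[\lambda,1)$ such that $Z_n(W)\le C(\beta^n+|W|)$ for all $h$-curves $W$ and all $n\ge0$.
\end{theorem}

\begin{proof}
Fix $m\ge1$, and let $\epsilon_m>0$ be a lower bound from Lemma~\ref{le:split} valid for all words of length less than $m$. For $k<m$, the slices of the sets $A_v$, $|v|=k$, on the line of $W$ are disjoint intervals. Of those that meet $W$, all but two at most lie in $W$, and for these $W_v$ is a whole slice of $B_v$. By~\eqref{eq:change},
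\[
\sum_{|v|=k,\ W_v\text{ splits}}g_v\le 2C\gamma^k+|W|/\epsilon_m .
\]
If no splitting occurs before time $m$, then $Z_m(W)\le C\gamma^m$. Otherwise, each word $w$ of length $m$ with $g_w>0$ has a longest proper prefix $v$ such that $W_v$ splits. This prefix and the next letter determine $w$, and $g_w\le C\gamma^{m-|v|}g_v$. Summing over $v$ gives, in both cases,
\[
Z_m(W)\le Cm\gamma^m+C|W|/\epsilon_m .
\]
Choose $m$ so that the first term is at most $1/2$. By~\eqref{eq:change},
\[
Z_{n+m}(W)=\sum_{|w|=n}g_wZ_m(W_w)\le\tfrac12Z_n(W)+C|W|/\epsilon_m .
\]
Since $Z_0,\dots,Z_{m-1}$ are bounded, the claim follows.
\end{proof}

\section{Spectral gap}\label{sec:gap}

Let $\FF$ be the $\sigma$-algebra on $X$ generated by the sets $A_w$. An \emph{itinerary function} is a bounded complex $\FF$-measurable function, that is, a bounded Borel function of the forward itinerary. For such functions, put $U\varphi=\varphi\circ\Phi$ and
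\[
|\varphi|_0=\sup_W\Big|\int_W\varphi\Big|,\qquad
|\varphi|_u=\sup_W\frac{|\int_W\varphi|}{|W|^{1/2}},\qquad
|\varphi|_s=\sup_{W,W'}\frac{|\int_{W'}\varphi-\int_W\varphi|}{|\theta'-\theta|^{1/2}} .
\]
The last supremum is over distinct $h$-curves $W=I\times\{\theta\}$ and $W'=I\times\{\theta'\}$. Let $\|\varphi\|=|\varphi|_u+|\varphi|_s$, and note that $|\varphi|_0\le|\varphi|_u\le\|\varphi\|_\infty$.

\subsection{Lasota--Yorke inequality}
We first compare the images of two nearby $h$-curves. The weight $g_{ij}$ makes the estimate uniform up to tangential collisions.

\begin{lemma}\label{le:step}
Let $W=I\times\{\theta\}$ and $W'=I\times\{\theta'\}$ be $h$-curves in $K_i$, and let $\eta=|\theta'-\theta|$. Let $J$ and $J'$ be the intervals of side $j$, possibly empty, reached by their flights. For every itinerary function $\psi$ and every $|\vartheta|\le\lambda\pi/2$,
\[
\Big|g_{ij}(\theta')\int_{J'}\psi(s,\vartheta)\,ds-g_{ij}(\theta)\int_J\psi(s,\vartheta)\,ds\Big|\le C\eta^{1/2}|\psi|_u .
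\]
\end{lemma}

\begin{proof}
Let $p\in J\triangle J'$, and turn the line through $p$ from the direction $\theta$ to the direction $\theta'$. It must pass over a vertex or an endpoint of $I$. Otherwise the backward ray from $p$ would keep entering $P$, and its first collision would move continuously and stay inside or outside $I$. Hence $p$ is within distance $\eta$ of one of the lines of direction $\theta$ through these $d+2$ points. Therefore $|\cos(\omega_{ij}-\theta)|\,|J\triangle J'|\le2(d+2)\eta$, and so $g_{ij}(\theta)|J\triangle J'|\le C\eta$.

The set $J\triangle J'$ consists of at most two intervals. So the expression to be estimated is at most
\[
\big(|g_{ij}(\theta')-g_{ij}(\theta)|+2g_{ij}(\theta)|J\triangle J'|^{1/2}\big)|\psi|_u\le C\eta^{1/2}|\psi|_u .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:LY}
There is $\kappa<1$ such that, for all itinerary functions $\varphi$ and all $n\ge0$,
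\[
\|\varphi\|\le C\|\varphi\|_\infty,\qquad \|U^n\varphi\|\le C\kappa^n\|\varphi\|+C|\varphi|_0 .
\]
\end{proposition}

\begin{proof}
For $w=i_0\dots i_k$, let $\varphi_w(y)$ be the value of $\varphi$ on the sequence $i_0\dots i_{k-1}$ followed by the itinerary of $y$. Thus $\varphi=\varphi_w\circ\Phi^k$ on $A_w$. Take $W,W',\eta$ as in Lemma~\ref{le:step}. By~\eqref{eq:change} and that lemma with $\vartheta=T_{ij}(\theta')$,
\[
\Big|\int_{W'}\varphi-\int_W\varphi\Big|\le\sum_{|w|=1}g_w\Big|\int_{W_w^*}\varphi_w-\int_{W_w}\varphi_w\Big|+C\eta^{1/2}\max_{|w|=1}|\varphi_w|_u ,
\]
where $W_{ij}^*$ is $W_{ij}$ moved vertically to the height $T_{ij}(\theta')$. This is a displacement of at most $\lambda\eta$. We apply the same inequality to each term of the sum, and continue for $n$ steps. After $k$ steps the displacements are at most $\lambda^k\eta$, and the total weight is $Z_k(W)\le C$. Hence
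\begin{equation}\label{eq:telescope}
|\varphi|_s\le C\lambda^{n/2}\max_{|w|=n}|\varphi_w|_s+C\sum_{k=1}^n\lambda^{k/2}\max_{|w|=k}|\varphi_w|_u .
\end{equation}

If $\varphi$ depends only on $i_0\dots i_n$, then $\varphi_w$ is constant on each $K_i$ for $|w|=n$. The first term then vanishes, and $|\varphi|_s\le C\|\varphi\|_\infty$. Any itinerary function is a limit in $L^1(W\cup W')$ of such functions with the same bound. This proves the first inequality.

By~\eqref{eq:change} and the Cauchy--Schwarz inequality,
\[
\Big|\int_WU^n\varphi\Big|\le\min\big\{Z_n(W)^{1/2}|W|^{1/2}|\varphi|_u,\ Z_n(W)|\varphi|_0\big\}.
\]
Use the first bound if $|W|\le\beta^n$, and the second otherwise. The growth lemma gives
\[
|U^n\varphi|_u\le C\beta^{n/2}|\varphi|_u+C|\varphi|_0 .
\]
Finally, apply~\eqref{eq:telescope} to $U^n\varphi$, for which $(U^n\varphi)_w=U^{n-|w|}\varphi$. We obtain
\[
|U^n\varphi|_s\le C\lambda^{n/2}|\varphi|_s+Cn\beta^{n/2}|\varphi|_u+C|\varphi|_0 .\qedhere
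\]
\end{proof}

By the first inequality, $\int_W\varphi$ depends continuously on $W$. So an itinerary function that vanishes Lebesgue almost everywhere vanishes outside an $h$-null set. We may therefore regard $U$ and the norms as defined on $L^\infty=L^\infty(X,\FF,\Leb)$, where $\Leb$ is the normalized area on $K$.

\subsection{Tail functions}
We use the following classical result.

\begin{theorem}[\cite{IM,He}]\label{th:hennion}
Let $U$ be a bounded operator on a complex Banach space $(\BB,\|\cdot\|)$. Let $|\cdot|_0\le\|\cdot\|$ be a second norm, in which the unit ball of $\BB$ is totally bounded. Suppose that $\|U^n\varphi\|\le C\kappa^n\|\varphi\|+C|\varphi|_0$ for some $\kappa<1$ and all $n$ and $\varphi$. Then there is a finite-rank projection $\Pi$, commuting with $U$, such that $U$ is diagonalizable on $\Pi\BB$ with eigenvalues of modulus one, and $\|U^n(1-\Pi)\|\le C'\rho^n$ for some $C'$ and some $\rho<1$.
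\end{theorem}

To $\varphi\in L^\infty$ associate its primitive in $s$ that vanishes on the left edge of each $K_i$. Then $\|\varphi\|$ and $|\varphi|_0$ are equivalent to the $C^{1/2}$ norm and the uniform norm of the primitive. So the completion $\BB$ of $L^\infty$ under $\|\cdot\|$ is a closed subspace of $C^{1/2}(K)$. By the Arzel\`a--Ascoli theorem and Proposition~\ref{pr:LY}, Theorem~\ref{th:hennion} applies, and
\begin{equation}\label{eq:gap}
\|U^n(\varphi-\Pi\varphi)\|\le C\rho^n\|\varphi\|_\infty\qquad\text{for }\varphi\in L^\infty .
\end{equation}

A \emph{tail function} is an element of $L^\infty$ that has a $\Phi^{-n}\FF$-measurable representative for every $n$. The tail functions form an algebra $H$.

\begin{proposition}\label{pr:tail}
We have $H=\Pi\BB$. This space is spanned by the indicators of a partition of $X$ into sets $E_1,\dots,E_r\in\FF$ of positive area, which $\Phi^{-1}$ permutes up to $h$-null sets. If $\varphi\in L^\infty$ vanishes outside $E_j$, then so does $\Pi\varphi$.
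\end{proposition}

\begin{proof}
If $h\in H$, then $h=U^nh_n$ with $\|h_n\|_\infty\le\|h\|_\infty$. By~\eqref{eq:gap}, $\|h-\Pi h\|\le C\rho^n\|h\|_\infty$ for all $n$, so $h\in\Pi\BB$.

Conversely, let $\varphi\in L^\infty$. Choose $n_k\to\infty$ such that $\zeta^{n_k}\to1$ for every eigenvalue $\zeta$ of $U$ on $\Pi\BB$. Then $U^{n_k}\varphi\to\Pi\varphi$ in $\BB$. A subsequence converges weakly in $L^2(\Leb)$ to a bounded function $h$. Since each $L^2(\Phi^{-n}\FF)$ is weakly closed, $h\in H$. The primitives converge weakly to that of $h$ and uniformly to $\Pi\varphi$, so $\Pi\varphi=h$. As $\Pi L^\infty$ is dense in the finite-dimensional space $\Pi\BB$, we get $H=\Pi\BB$.

A finite-dimensional subalgebra of $L^\infty$ containing the constants is spanned by the indicators of a finite partition. The operator $U$ is an automorphism of the algebra $H$, so it permutes these indicators. If $p$ is the order of the permutation, we can take $n_k=pk$ above, which gives the last claim.
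\end{proof}

\section{Existence of SRB measures}\label{sec:srb}

The \emph{local unstable manifold} of $x\in D$ is the set of points having the same backward itinerary as $x$. These points have the same angle as $x$, because the maps $T_{ij}$ are contractions. By Lemma~\ref{le:box}, they form a horizontal segment. For $\epsilon>0$, let $D^0_\epsilon$ be the set of $x\in D$ for which
\[
\inf_{n\ge0}\,e^{\epsilon n}\dist(\Phi^{\pm n}x,N^\pm)>0
\]
with both choices of sign. We follow the definition in~\cite{Pe,DLDG}, where $\epsilon$ is a small fixed number. Its value will play no role.

\begin{defn}
An invariant Borel probability is an \emph{SRB measure} if it gives full measure to $D^0_\epsilon$ and has absolutely continuous conditional measures on the local unstable manifolds.
\end{defn}

In particular, SRB measures vanish on $h$-null sets.

\subsection{Construction}
Consider the compact space of closed horizontal segments, including points, in the rectangles $K_i$. Let $\ell_W$ be the length measure on such a segment $W$. By~\eqref{eq:change} and the growth lemma, $\Phi^n_*\Leb=\int\ell_W\,d\nu_n(W)$ for measures $\nu_n$ of uniformly bounded mass on this space. Let $\nu$ be a weak limit of $n^{-1}\sum_{k<n}\nu_k$ along a subsequence, and put
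\begin{equation}\label{eq:mu}
\mu=\int\ell_W\,d\nu(W).
\end{equation}
Along that subsequence,
\begin{equation}\label{eq:limit}
\int\varphi\,d\mu=\lim\frac1n\sum_{k<n}\int\varphi\circ\Phi^k\,d\Leb
\end{equation}
whenever $\int_W\varphi$ is continuous in $W$. This holds for itinerary functions. By dominated convergence, it also holds for $\varphi$ and $\varphi\circ\Phi$ when $\varphi$ is continuous.

\begin{proposition}\label{pr:srb}
The measure $\mu$ is an SRB measure, and $\mu(E_j)>0$ for all $j$. For $\mu$-almost every $x$,
\begin{equation}\label{eq:slow}
\inf_{k\in\Zz}\,e^{\epsilon|k|}\delta(\Phi^kx)>0\qquad\text{for all }\epsilon>0 .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:mu}, $\mu$ vanishes on $h$-null sets. By~\eqref{eq:limit}, it is an invariant probability with $\mu(E_j)\ge\min_l\Leb(E_l)>0$. Since $\mu(X)=1$, also $\mu(D)=1$. The set $\{\delta<\eta\}$ has length at most $C\eta$ in each horizontal line, so $\mu\{\delta<\eta\}\le C\eta$. The Borel--Cantelli lemma gives~\eqref{eq:slow}, and then $\mu(D^0_\epsilon)=1$ by~\eqref{eq:delta}.

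Let $x\in D$ satisfy~\eqref{eq:slow}. Apply Lemma~\ref{le:shadow} to $\Phi^{-n}x,\dots,x$, keeping the angles and changing the final position slightly, by an amount independent of $n$. It shows that the local unstable manifold of $x$ has positive length. By~\eqref{eq:mu}, $\mu$ is dominated by the product of $ds$ and a finite measure in $\theta$, so its conditional measures on horizontal lines are absolutely continuous. Each line contains only countably many local unstable manifolds of positive length. The conditional measures on these are normalized restrictions of the conditional measure on the line, and so are absolutely continuous too.
\end{proof}

Let $\mathcal E_1,\dots,\mathcal E_q$ be the unions of the sets $E_j$ over the cycles of the permutation in Proposition~\ref{pr:tail}. Let $\mu_a$ be the normalized restriction of $\mu$ to $\mathcal E_a$. These are SRB measures, and $\Lambda=\supp\mu$.

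\subsection{Bernoulli components}
Fix $E=E_j$. Let $k$ be the length of its cycle, and let $\mu_E$ be the normalized restriction of $\mu$ to $E$.

\begin{proposition}\label{pr:mixing}
If $k$ divides $m+n$, then for every $m'$,
\[
\sum_{|w|=m}\ \sum_{|w'|=m'}\big|\mu_E(A_w\cap\Phi^{-m-n}A_{w'})-\mu_E(A_w)\mu_E(A_{w'})\big|\le C\rho^n .
\]
\end{proposition}

\begin{proof}
With a suitable choice of signs, the sum equals
\[
\frac1{\mu(E)}\sum_{|w|=m}\int_{A_w}U^{m+n}\psi_w\,d\mu,\qquad
\psi_w=1_E\sum_{|w'|=m'}\pm\big(1_{A_{w'}}-\mu_E(A_{w'})\big).
\]
Here $|\psi_w|\le2$ and $\int\psi_w\,d\mu=0$. The integral against $\mu$ is $U$-invariant, and is bounded by $C|\cdot|_0$ by~\eqref{eq:mu}. So~\eqref{eq:gap} gives $\int\Pi\psi_w\,d\mu=0$. But $\Pi\psi_w$ is a multiple of $1_E$, hence $\Pi\psi_w=0$ and $|U^n\psi_w|_0\le C\rho^n$. By~\eqref{eq:mu}, \eqref{eq:change} and the growth lemma,
\[
\sum_{|w|=m}\Big|\int_{A_w}U^{m+n}\psi_w\,d\mu\Big|\le C\rho^n\int Z_m(W)\,d\nu(W)\le C\rho^n .\qedhere
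\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
The partition $\{A_w:|w|=k\}$ is a generator for the invertible system $(\Phi^k,\mu_E)$, by~\eqref{eq:diam}. Proposition~\ref{pr:mixing} says that it is weak Bernoulli. The theorem of Friedman and Ornstein~\cite{FO} states that an automorphism of a Lebesgue space with a finite weak Bernoulli generator is Bernoulli. So each $\mu_a$ is an average of Bernoulli components that $\Phi$ permutes cyclically. In particular, it is ergodic.

Let $\varphi$ and $\psi$ have $\alpha$-H\"older norm at most one, and let $n$ be a multiple of $k$. Let $m$ be the largest multiple of $k$ not exceeding $n/3$. By~\eqref{eq:diam}, $\varphi\circ\Phi^m$ and $\psi\circ\Phi^m$ are within $C\gamma^{\alpha m}$ of functions that are constant on each $A_w$ with $|w|=2m$. By invariance and Proposition~\ref{pr:mixing},
\[
\Big|\int\psi\cdot\varphi\circ\Phi^n\,d\mu_E-\int\psi\,d\mu_E\int\varphi\,d\mu_E\Big|\le C\gamma^{\alpha m}+C\rho^{\,n-2m},
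\]
which is exponentially small in $n$.
\end{proof}

\section{Basins of the ergodic SRB measures}\label{sec:basins}

The \emph{basin} $B(\mu_a)$ is the set of $x\in M$ along whose orbit the Birkhoff averages of every continuous function converge to its $\mu_a$-integral.

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
For a continuous real function $\varphi$, define on $X$
\[
\varphi^+=\limsup_n\frac1n\sum_{k<n}\varphi\circ\Phi^k,\qquad \varphi^*=\limsup_n\varphi\circ\Phi^n .
\]
By~\eqref{eq:diam}, $\varphi\circ\Phi^m$ is within $o(1)$ of an itinerary function, uniformly as $m\to\infty$. So $\varphi^+$ and $\varphi^*$ are uniform limits of itinerary functions, and are $\FF$-measurable. Being invariant, they are tail functions. By Proposition~\ref{pr:tail}, they are constant on each $\mathcal E_a$ outside an $h$-null set.

As $\mu_a$ vanishes on $h$-null sets, Birkhoff's theorem shows that the value of $\varphi^+$ on $\mathcal E_a$ is $\int\varphi\,d\mu_a$. Using $\pm\varphi$ for $\varphi$ in a countable dense set, we find that $\mathcal E_a\setminus B(\mu_a)$ is $h$-null. For $\varphi=\dist(\cdot,\Lambda)$ we have $\varphi^*=0$ almost everywhere for $\mu$, and hence outside an $h$-null set. Finally, $\Phi$ maps $M\setminus N^+$ into $K$, and preimages of $h$-null sets are $h$-null. So both conclusions hold on $M$ outside an $h$-null set, which has zero area.
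\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
An SRB measure $\mu'$ vanishes on $h$-null sets, so it is carried by the disjoint basins $B(\mu_a)$. Integrating the Birkhoff averages of continuous functions against $\mu'$ gives $\mu'=\sum_a\mu'(B(\mu_a))\,\mu_a$. If $\mu'$ is ergodic, it is therefore one of the $\mu_a$.
\end{proof}

\section{Periodic points}\label{sec:periodic}

\begin{proof}[Proof of Theorem~\ref{th:main}(4)]
For $b>0$, let $Y_b$ be the set of $x\in D$ such that $\delta(\Phi^kx)\ge b\gamma^{|k|}$ for all $k\in\Zz$, and such that the horizontal segment of radius $b$ about $x$ lies in $\Lambda$. Every segment of positive length in $\supp\nu$ is contained in $\Lambda$. So~\eqref{eq:mu} and~\eqref{eq:slow} give $\mu(\bigcup_bY_b)=1$. By Poincar\'e recurrence, almost every $x_0\in Y_b$ has returns $x_n\in Y_b$ to the same side with $n$ arbitrarily large and $\eta=|x_n-x_0|$ arbitrarily small. For such a return we find a periodic point of $\Lambda$ within $C\eta$ of $x_0$. This suffices, since a set of full $\mu$-measure is dense in $\Lambda$.

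Consider formal orbits with the itinerary of $x_0,\dots,x_n$. The map $\theta_0'\mapsto\theta_n'$ is a contraction, and its fixed point is within $C\eta$ of $\theta_0$. For this angle, $s_n'\mapsto s_0'$ is a continuous map of a closed side into itself, and has a fixed point. We get a formal orbit with $y_n=y_0$. By Lemma~\ref{le:shadow},
\[
|s_n'-s_n|\le\eta+|s_0'-s_0|\le C\eta+C\gamma^n|s_n'-s_n| .
\]
So $|s_n'-s_n|\le C\eta$ when $n$ is large. For $0\le k\le n$, the same lemma and the definition of $Y_b$ give
\[
|y_k-x_k|\le C\eta\gamma^{\min(k,n-k)},\qquad \delta(x_k)\ge b\gamma^{\min(k,n-k)} .
\]
For small $\eta$, it follows that $(y_k)$ is a true periodic orbit, and that $\delta(y_k)\ge b\gamma^k/2$ for all $k\ge0$.

It remains to see that $y_0\in\Lambda$. For $l\ge1$, take the formal orbit $z_0,\dots,z_{ln}$ with the itinerary of $y_0,\dots,y_{ln}$, with initial angle $\theta_0$ and with the same final position as $y_{ln}=y_0$. By Lemma~\ref{le:shadow}, $|z_k-y_k|\le C\eta\gamma^k$, and $(z_k)$ is a true orbit if $\eta$ is small, independently of $l$. The point $z_0$ lies on the horizontal segment of radius $b$ about $x_0$, so $z_0\in\Lambda$. Since $\mu$ is invariant and $\Phi$ is continuous on its domain, $z_{ln}\in\Lambda$. Letting $l\to\infty$ gives $y_0\in\Lambda$.
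\end{proof}

This completes the proof of Theorem~\ref{th:main}. We end by showing that $\Lambda$ cannot be replaced by $\overline D$ in part (4).

\begin{proposition}\label{pr:example}
Let $P$ be the triangle with angles $\pi/6$, $\pi/6$ and $2\pi/3$, and let $f(\theta)=\theta/10$. There is an open subset of $M$ that meets $D$ and contains no periodic point.
\end{proposition}

\begin{proof}
Let $O$ be a vertex with angle $\alpha=\pi/6$. In $K$ we have $|\theta|\le\pi/20$. Every segment from the opposite side to $O$ makes an angle of at least $\pi/6$ with the normal to that side. So there is $r_0>0$ such that the opposite side, and all flights in $K$ that leave it, stay at distance at least $r_0$ from $O$. Let $V$ be the set of collisions at distance less than $r_0$ from $O$.

On the two sides at $O$, let $\vartheta=\pm\theta$ be the angle counted positively away from $O$. A flight from one of these sides to the other replaces $\vartheta$ by $(\vartheta+\alpha)/10$, and multiplies the distance to $O$ by $\cos\vartheta/\cos(\vartheta+\alpha)$. This factor exceeds $1$ in $K$, because $|\vartheta|<\alpha/2$. So if a point of $V$ has a preimage in $K$, that preimage is strictly closer to $O$. Hence no periodic orbit meets $V$.

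On the other hand, a collision close to $O$ with $\vartheta=\alpha/9$ has a preimage on the other side with the same $\vartheta$, closer to $O$. So it has an infinite backward orbit. These collisions fill a horizontal segment, and all but countably many of them lie in $X$. They belong to $D\cap V$.
\end{proof}

\end{document}
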